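\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\title{Pathwise Connected Choice in the Plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\IN{\mathbb{N}}
\def\IR{\mathbb{R}}
\def\In{\subseteq}
\def\prefix{\sqsubseteq}
\def\mto{\rightrightarrows}
\def\diam{\operatorname{diam}}
\def\Cantor{2^{\IN}}
\def\WKL{\mathsf{WKL}}
\def\WWKL{\mathsf{WWKL}}
\def\LLPO{\mathsf{LLPO}}
\def\CC{\mathsf{CC}}
\def\CCs{\mathsf{CC}_2^{\sigma}}
\def\PWCC{\mathsf{PWCC}}
\def\CTC{\mathsf{CTC}}
\def\XC{\mathsf{XC}}
\def\E{\mathsf{E}}
\def\leqW{\leq_{\mathrm{W}}}
\def\nleqW{\not\leq_{\mathrm{W}}}
\def\lW{<_{\mathrm{W}}}
\def\equivW{\equiv_{\mathrm{W}}}
\def\leqSW{\leq_{\mathrm{sW}}}
\def\equivSW{\equiv_{\mathrm{sW}}}
\def\leqC{\leq_{\mathrm{W}}^{\mathrm{c}}}
\def\nleqC{\not\leq_{\mathrm{W}}^{\mathrm{c}}}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}}

\newtheorem{theorem}{Theorem}[section]
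\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{localclaim}{Claim}[theorem]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}

\begin{abstract}
Brattka, Le Roux, Miller and Pauly proved that finding a point in a connected closed subset of the unit square, given by negative information, is Weihrauch equivalent to Weak K\H{o}nig's Lemma. They asked whether this remains true for pathwise connected sets. We show that it does not, and that no finite number of parallel applications of pathwise connected choice in the plane is enough. More precisely, $n$ applications solve $m$ instances of the Intermediate Value Theorem if and only if $m\leq2n$. For Weak Weak K\H{o}nig's Lemma, exactly two applications are needed. In dimension three, by contrast, we show that choice is equivalent to Weak K\H{o}nig's Lemma already for contractible continua of dimension at most one.\\[0.2cm]
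{\bf Keywords:} Computable analysis, Weihrauch lattice, choice principles, pathwise connected sets, triod theorem, fixed point theorems.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Weihrauch lattice orders existence theorems by the uniform computational effort that is needed to produce the objects they promise (see \cite{BGP21} for a survey). Many theorems are equivalent to a {\em choice problem}, the task of finding a point in a non-empty closed set of a certain kind from an enumeration of its complement. This paper is about the way in which the topology of the set affects the difficulty of that task.

We write $\CC_d$ and $\PWCC_d$ for choice on connected and on pathwise connected closed subsets of $[0,1]^d$. Brattka, Le Roux, Miller and Pauly \cite{BLMP19} proved that $\CC_d$ is equivalent to the Brouwer Fixed Point Theorem in dimension $d$. For $d=1$ this is the degree of the Intermediate Value Theorem. In higher dimensions they reached Weak K\H{o}nig's Lemma $\WKL$, the degree of unrestricted choice on a cube.

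\begin{theorem}[Brattka, Le Roux, Miller and Pauly]
$\CC_d\equivSW\WKL$ for $d\geq2$, and $\PWCC_d\equivSW\WKL$ for $d\geq3$.
\end{theorem}

Their planar construction is an inverse limit that need not be pathwise connected, and they asked whether $\PWCC_2\equivW\WKL$ \cite[Question~7.3]{BLMP19}.

The closest separation results concern convex choice $\XC_d$. Le Roux and Pauly \cite{LP15} showed that it becomes strictly harder with each dimension, and Kihara and Pauly \cite{KP19} located it relative to sorting problems. However, computable instances of convex choice have computable solutions, and $\PWCC_2$ is much stronger. For non-empty closed $A\In[0,1]$ the set
\[(A\times[0,1])\cup([0,1]\times A)\]
is pathwise connected, and each of its points has a coordinate in $A$. Hence one application of $\PWCC_2$ followed by one binary choice solves $\WKL$ \cite{BLMP19,BP18}. In particular, the Turing degrees of solutions cannot tell the two problems apart. Kihara \cite{Kih12} showed that even a contractible co-c.e.\ closed planar set can avoid all computable points.

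We answer the question in the negative, and we strengthen the positive result in dimension three. Let $\CTC_d$ be choice on contractible closed subsets of $[0,1]^d$.

\begin{theorem}[The critical dimension]
\label{thm:main-dimension}
For every $d\geq1$,
\[\PWCC_d\equivW\WKL\iff\CTC_d\equivW\WKL\iff d\geq3.\]
\end{theorem}

Our second main result measures the gap in the plane by counting parallel applications. Here $f^n$ is the $n$--fold product of $f$, the problem $f^*$ allows any finite number of copies, and $\WWKL$ is Weak Weak K\H{o}nig's Lemma, i.e., choice on sets of positive measure.

\begin{theorem}[Counting copies]
\label{thm:main-copies}
For all $m,n\geq1$:
\begin{enumerate}
\item $\CC_1^m\leqW\PWCC_2^n$ if and only if $m\leq2n$.
\item $\WWKL\leqW\PWCC_2^n$ if and only if $n\geq2$.
\item $\WKL\nleqW\PWCC_2^*$.
\end{enumerate}
The negative statements also hold for continuous reductions, and also if connected sets with countably many path components are admitted.
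\end{theorem}

Thus a pathwise connected planar set can carry two intervals, as a rectangle does, but not three. Moreover, every reduction of $\WKL$ to $\CC_2$ has to produce sets with uncountably many path components.

The obstruction comes from Moore's theorem \cite{Moo28} that the plane contains no uncountable family of pairwise disjoint triods. Suppose that three intervals are reduced to one planar set. By shrinking the first interval to a point in uncountably many ways, we obtain uncountably many pairwise disjoint sets. One of them contains no triod and is therefore a countable union of arcs. We then shrink the second interval at later and later times and pass to limits, as in the Displacement Principle of \cite{BLMP19}. This yields uncountably many disjoint continua inside our set, and the third interval prevents them from being points. A countable union of arcs has no room for such a family.

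Section~\ref{sec:topology} provides the topology, including a relative form of Moore's theorem. In Section~\ref{sec:intervals} we extend the argument above to products and prove parts (1) and (3) of Theorem~\ref{thm:main-copies}. The two directions of part (2) are proved in Sections~\ref{sec:measure} and~\ref{sec:two}. Section~\ref{sec:three} treats contractible sets and the consequences for the Brouwer Fixed Point Theorem. We begin by fixing notation.

\section{The Weihrauch Lattice and Choice Problems}

A {\em problem} is a partial multi-valued function between represented spaces.

\begin{definition}[Weihrauch reducibility]
We write $f\leqW g$ if there are computable $K,H:\In\IN^\IN\to\IN^\IN$ with the following property. Whenever $p$ names an instance of $f$, the sequence $K(p)$ names an instance of $g$, and for every name $q$ of a solution of the latter, $H\langle p,q\rangle$ names a solution of the former. We write $f\leqSW g$ if $H$ needs only $q$, and $f\leqC g$ if $K$ and $H$ are merely continuous.
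\end{definition}

We use the maximum norm on $\IR^d$. A point $x$ is named by any sequence of rational points $q_j$ with $\|q_j-x\|<2^{-j}$. A closed set is named by a list of basic open sets that exhaust its complement, and all instances of choice problems are non-empty. By $\CCs$ we denote the restriction of $\CC_2$ to sets with countably many path components, so that
\[\CC_1\leqSW\CTC_2\leqSW\PWCC_2\leqSW\CCs\leqSW\WKL.\]
The problem $\WWKL$ is choice on closed $S\In\Cantor$ with $\lambda(S)>0$, where $\lambda$ is the uniform measure \cite{BGH15}. We write $\widehat f$ for the product of countably many copies of $f$ and recall that $\widehat{\WKL}\equivSW\WKL$ \cite{BGP21}. The prefix relation is $\prefix$, the empty word is $\varepsilon$, and $[\sigma]$ is the set of infinite extensions of the word $\sigma$.

For a compact interval $I$ and a binary word $\sigma$, let $I_\sigma$ be the subinterval with address $\sigma$ in the middle-thirds construction on $I$. For rational $I$ we can {\em read} any real $x$ in $I$: having produced $\tau$, we append $b$ as soon as $x\notin I_{\tau(1-b)}$ is verified. This always produces an infinite sequence, and the sequence extends $\sigma$ whenever $x\in I_\sigma$.

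We need two auxiliary problems.

\begin{definition}[Extension and separation]
\leavevmode
\begin{enumerate}
\item For a word or sequence $p$ over $\{0,1,*\}$, let $\overline p$ be the result of deleting all stars. We define $\E:\{0,1,*\}^\IN\mto\Cantor$ by $\E(p):=\{z:\overline p\prefix z\}$.
\item An instance of $\LLPO_\infty$ is a finite or infinite word $w$ of letters $(k,b)\in\IN\times\{0,1\}$ in which no $k$ occurs twice, enumerated with pauses. If $(k,b)$ occurs in $w$, we say that {\em question $k$ is forced to $b$}. A sequence $c\in\Cantor$ is {\em correct on $k$} unless $k$ is forced to $1-c(k)$. It is a solution if it is correct on all questions.
\end{enumerate}
\end{definition}

Reading a point of $\bigcap_s[0,1]_{\overline{p|_s}}$ in $[0,1]$ shows $\E\leqSW\CC_1$. Up to flipping bits, $\LLPO_\infty$ is the problem of that name in \cite[Section~7]{BLMP19}, where $\LLPO_\infty\equivSW\WKL$ is shown.

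\section{Thin Continua and Tripods}
\label{sec:topology}

In this section we show that a subcontinuum of a pathwise connected set is either very small or supports a configuration that cannot be repeated too often in the plane. A {\em continuum} is a non-empty compact connected metric space, and it is {\em non-degenerate} if it has more than one point. We use the following standard facts \cite{Nad92}. Distinct points joined by a path are joined by an arc within that path. Every non-empty open subset of a non-degenerate continuum contains a non-degenerate continuum. The subcontinua of a cube form a compact space in the Hausdorff metric.

\begin{definition}[Thin sets and tripods]
A set is {\em thin} if it is a countable union of arcs and points. A {\em tripod} consists of a continuum, its {\em core}, and three pairwise disjoint arcs, its {\em legs}. Each leg meets the core exactly in one of its endpoints, its {\em foot}.
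\end{definition}

A simple triod, i.e., a copy of the letter Y, is a tripod with a smaller Y as its core.

\begin{lemma}[Thin continua]
\label{lem:thin}
Every thin continuum has a countable dense subset that meets each of its non-degenerate subcontinua.
\end{lemma}
\begin{proof}
Write the continuum as $\bigcup_rJ_r$ with arcs or points $J_r$, and take the union of countable dense subsets of the $J_r$. If $C$ is a non-degenerate subcontinuum, then some $C\cap J_r$ has interior in $C$ by Baire's theorem. Hence $C$ contains a subarc of $J_r$, and this subarc meets the chosen set.
\end{proof}

The second half of the next proof is a version of the known description of path components without triods (see \cite{Uya25,HUV26} for recent uses).

\begin{lemma}[Dichotomy]
\label{lem:dichotomy}
Let $L\In A$ be continua, and suppose that $A$ has countably many path components. Then $L$ is thin, or $A$ contains a tripod whose core lies in $L$.
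\end{lemma}
\begin{proof}
Suppose that there is no such tripod. Call $y\in L$ an {\em exit} if some arc in $A$ meets $L$ exactly in its endpoint $y$. Three exits would give a tripod with core $L$ after shortening the arcs, so there are at most two.

Let $\gamma$ be an arc in $A$ that starts in $L$ and is not contained in $L$. Each component of $\gamma\setminus L$ begins at an exit, and distinct components begin at distinct exits. Hence there is a first component, and $\gamma$ stays in $L$ until it reaches the corresponding exit. So every path component of $L$ contains an exit or is a path component of $A$. Thus $L$ has countably many path components.

It remains to show that each path component $P$ of $L$ with more than one point is thin. Since $L$ contains no simple triod, the following holds.
\begin{itemize}
\item[($\dagger$)] If an arc in $P$ meets another arc $J\In P$ exactly in its own endpoint $y$, then $y$ is an endpoint of $J$.
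\end{itemize}
Fix an arc $J\In P$. For an endpoint $a$ of $J$, let $\mathcal F_a$ be the set of arcs in $P$ that start at $a$ and meet $J$ nowhere else. By ($\dagger$), every point of $P\setminus J$ lies on a member of one of these two families.

Each $\mathcal F_a$ is a chain under inclusion. To see this, let $F,F'\in\mathcal F_a$ with $F'\not\In F$, and let $y$ be the endpoint of $F$ other than $a$. From any $x\in F'\setminus F$, follow $F'$ towards $a$ until it first meets $F$. By ($\dagger$), applied to the arc $J\cup F$, this happens at $y$. Hence all points of $F'\setminus F$ lie beyond $y$ on $F'$. The part of $F'$ from $a$ to $y$ is therefore contained in $F$, and so it equals $F$.

Finally, choose countably many members of $\mathcal F_a$ whose union is dense in $\bigcup\mathcal F_a$. If they do not cover $\bigcup\mathcal F_a$, then another member contains them all. Being closed, it is the largest member. In both cases $\bigcup\mathcal F_a$ is thin.
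\end{proof}

We now prove the relative form of Moore's theorem. It asserts that an intersection takes place in a core, which will matter in Section~\ref{sec:measure}. Sorting by rational data is the usual device in proofs of the triod theorem \cite{Pit70}.

\begin{lemma}[Tripods in the plane]
\label{lem:tripod}
The tripods in $\IR^2$ can be divided into countably many classes such that among any three tripods of the same class, the core of one meets another one.
\end{lemma}
\begin{proof}
For a tripod with core $C$ and legs $J_1,J_2,J_3$, choose pairwise disjoint sets $V_j\supseteq J_j$, each a finite union of rational open squares. Choose also rational closed squares $B_j\In V_j\setminus C$ such that $B_j$ contains the free end of $J_j$. These six sets determine the class.

Suppose that $T^1,T^2,T^3$ lie in one class and that no core $C^a$ meets a tripod $T^b$ with $b\neq a$. Choose pairwise disjoint connected open neighborhoods $U^a$ of the $C^a$ such that $U^a$ misses $B_1,B_2,B_3$ and the other two tripods. In $U^a$ choose a connected finite union of segments $P^a$ that contains the three feet of $T^a$.

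Follow the leg $J_j^a$ from its free end to the first point $y_j^a$ in $P^a$. Let $W_j$ be the union of $B_j$ and the three subarcs obtained for $a=1,2,3$. The sets $W_j\In V_j$ are pairwise disjoint, and $W_j\cap P^a=\{y_j^a\}$. Moreover, $W_j$ remains pathwise connected if any of the points $y_j^1,y_j^2,y_j^3$ are removed. Hence $W_j$ contains a simple triod with these three points as its ends. In $P^a$ there is a point that is joined to $y_1^a,y_2^a,y_3^a$ by three otherwise disjoint arcs, one of which may be degenerate. Together, these pieces embed the graph $K_{3,3}$ into the plane, which is impossible.
\end{proof}

\section{Products of Intervals}
\label{sec:intervals}

In this section we determine how many intervals can be handled by $n$ planar sets. We first record the two properties of reductions that all our lower bounds use.

Let $f:P\mto\Cantor$ be a problem on a set $P\In\IN^\IN$, with inputs and outputs serving as their own names. Suppose that $K,H$ witness $f\leqC(\CCs)^n$. We denote the continua named by $K(p)$ by $A_1(p),\dots,A_n(p)$, and their product by $A(p)$.

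\begin{lemma}[Semicontinuity and separation]
\label{lem:separation}
Let $p\in P$.
\begin{enumerate}
\item If $U$ is open and $A_i(p)\In U$, then $A_i(q)\In U$ for all $q\in P$ near $p$.
\item For every clopen $C\In\Cantor$ there is an $\ell\geq1$ such that the distance between $A(q)$ and $A(q')$ is at least $1/\ell$ whenever $q,q'\in P$ extend $p|_\ell$ and satisfy $f(q)\In C$ and $f(q')\cap C=\emptyset$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Finitely many of the open sets listed by $K(p)$ cover $[0,1]^2\setminus U$. They are also listed by $K(q)$ for $q$ near $p$.

(2) Otherwise, compactness gives such inputs $q_r,q_r'\to p$ and points $x_r\in A(q_r)$ and $x_r'\in A(q_r')$ with a common limit $x$. By (1) we have $x\in A(p)$. Let $\alpha$ be a name of $x$. Every prefix of $\alpha$ extends to a name of any point close enough to $x$, so $x_r$ and $x_r'$ have names $\alpha_r,\alpha_r'\to\alpha$. Then $H\langle q_r,\alpha_r\rangle\in C$ and $H\langle q_r',\alpha_r'\rangle\notin C$ both converge to $H\langle p,\alpha\rangle$. This is impossible since $C$ is clopen.
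\end{proof}

For a product of several sets, the factor that is responsible for a given interval may change as the input is revealed. We control this by a score to which each factor contributes at most two.

\begin{theorem}[Products of intervals]
\label{thm:intervals}
If $\E^m\leqC(\CCs)^n$, then $m\leq2n$.
\end{theorem}
\begin{proof}
We view an input $p=(p_1,\dots,p_m)$ as one sequence over the alphabet $\{0,1,*\}^m$. For $0\leq k\leq m$ and a word $\sigma$ over this alphabet, consider the set of all $p\in[\sigma]$ such that $p_{k+1},\dots,p_m$ contain only stars after position $|\sigma|-1$. We call such a set a {\em $k$--cell}. It is compact, the $k$--cells inside it form a base of its topology, and for $k>0$ it contains a $(k-1)$--cell.

An index $i\leq n$ is called
\begin{itemize}
\item {\em wide} on a cell $Z$ if $\inf_{p\in Z}\diam A_i(p)>0$,
\item {\em linked} on $Z$ if $A_i(p)\cap A_i(q)\neq\emptyset$ for all $p,q\in Z$.
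\end{itemize}
Both properties pass to subsets. The {\em score} of $Z$ is the number of wide indices plus the number of linked indices, so it lies between $0$ and $2n$.

Let $Z_m$ be the whole input space. For $k=m-1,\dots,0$, let $Z_k$ be a $k$--cell of maximal score inside $Z_{k+1}$. It suffices to show that the score of $Z_k$ is strictly larger than that of $Z_{k+1}$.

Suppose not. By maximality, every $k$--cell inside $Z_k$ then has the same wide indices and the same linked indices as $Z_{k+1}$. We simply call these indices wide and linked.

\begin{localclaim}
There is a $p\in Z_k$ such that $A_i(p)$ is a singleton for each $i$ that is not wide, and $A_i(p)$ is thin for each $i$ that is not linked.
\end{localclaim}
\begin{proof}
Suppose that $i$ is not wide. For each $\delta>0$, the set of $p\in Z_k$ with $\diam A_i(p)<\delta$ meets every $k$--cell in $Z_k$, and it is open by Lemma~\ref{lem:separation}(1). So $A_i(p)$ is a singleton for comeager many $p\in Z_k$.

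Suppose that $i$ is not linked. Every $k$--cell in $Z_k$ contains two inputs with disjoint values of $A_i$. By Lemma~\ref{lem:separation}(1), it contains two $k$--cells such that all values on the one are disjoint from all values on the other. Splitting one of these again gives three such cells. By Lemma~\ref{lem:tripod}, they cannot all contain an input $p$ for which $A_i(p)$ contains a tripod of one given class. Hence the set of these $p$ is nowhere dense in $Z_k$. There are only countably many classes, so $A_i(p)$ is thin for comeager many $p\in Z_k$ by Lemma~\ref{lem:dichotomy}.

The claim now follows from Baire's theorem.
\end{proof}

Fix such a $p$. The word $u:=\overline{p_{k+1}}$ is finite. For $t\in\Cantor$, let $p^{t,r}$ be obtained from $p$ by replacing $p_{k+1}$ with its first $r$ symbols followed by $t$. Then $p^{t,r}\to p$ as $r\to\infty$. For large $r$ we have $p^{t,r}\in Z_{k+1}$, and every solution of $p^{t,r}$ has $ut$ as its component number $k+1$.

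For each $t$, choose a subsequence along which all $A_i(p^{t,r})$ converge in the Hausdorff metric, say to $B_i(t)$. Then $B_i(t)$ is a subcontinuum of $A_i(p)$ by Lemma~\ref{lem:separation}(1). Since the approximating inputs lie in $Z_{k+1}$, we also obtain the following.
\begin{itemize}
\item If $i$ is wide, then $B_i(t)$ is non-degenerate.
\item If $i$ is linked, then $B_i(t)\cap B_i(t')\neq\emptyset$ for all $t,t'$.
\end{itemize}
For each $i$ that is not linked, let $D_i\In A_i(p)$ be the countable set from Lemma~\ref{lem:thin}. It meets every $B_i(t)$, because either $B_i(t)$ is non-degenerate or $A_i(p)$ is a singleton. Pick $d_i(t)\in D_i\cap B_i(t)$. Since there are uncountably many $t$, there are $t\neq t'$ with $d_i(t)=d_i(t')$ for all these $i$. Consequently,
\[\prod_{i=1}^nB_i(t)\cap\prod_{i=1}^nB_i(t')\neq\emptyset.\]
So the distance between $A(p^{t,r})$ and $A(p^{t',r'})$ tends to $0$ along the two subsequences. This contradicts Lemma~\ref{lem:separation}(2) for a clopen set that separates $ut$ from $ut'$ in component $k+1$.
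\end{proof}

Conversely, two intervals can be combined into a rectangle, so $\CC_1^{2n}\leqSW\PWCC_2^n$. Since $\E\leqSW\CC_1$, this proves Theorem~\ref{thm:main-copies}(1). Part (3) is contained in the following consequence.

\begin{corollary}[Strict hierarchy]
\label{cor:hierarchy}
We have $\WKL\nleqC(\CCs)^*$ and
\[\PWCC_2\lW\PWCC_2^2\lW\PWCC_2^3\lW\dots\lW\PWCC_2^*\lW\WKL.\]
\end{corollary}
\begin{proof}
If $\WKL\leqC(\CCs)^*$, then $\widehat\E\leqC(\CCs)^*$. The domain of $\widehat\E$ is compact, so the number of copies that the reduction requests is bounded by some $n$. Padding with trivial instances gives $\E^{2n+1}\leqC(\CCs)^n$, contrary to Theorem~\ref{thm:intervals}. The problem $\CC_1^{2n+1}$ separates $\PWCC_2^{n+1}$ from $\PWCC_2^n$.
\end{proof}

In particular, $\PWCC_2$ is not idempotent. Boxes are convex and convex sets are pathwise connected, so we also obtain the following.

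\begin{corollary}[Convex choice]
$\XC_m\leqW\PWCC_2$ if and only if $m\leq2$.
\end{corollary}

\section{Sets of Positive Measure}
\label{sec:measure}

We next show that one planar set cannot solve $\WWKL$. The previous method does not apply, since there is no uncountable family of pairwise disjoint sets of positive measure. In fact, all the instances to which we apply Lemma~\ref{lem:tripod} will have a whole cylinder of solutions in common. The disjointness of the cores will be enough.

\begin{theorem}[Positive measure]
\label{thm:measure}
$\WWKL\nleqC\CCs$. This holds even for the restriction of $\WWKL$ to sets with non-empty interior.
\end{theorem}
\begin{proof}
As inputs $p$ we use decreasing sequences of clopen subsets of $\Cantor$ whose intersection $S(p)$ has non-empty interior. Suppose that $p\mapsto S(p)$ is continuously reducible to $\CCs$, and let $A(p)$ be as in Section~\ref{sec:intervals}.

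For non-empty closed $S\In\Cantor$, call $L$ an {\em $S$--limit at $p$} if there are inputs $p_r\to p$ such that $S\In S(p_r)$ and, in the Hausdorff metric, $S(p_r)\to S$ and $A(p_r)\to L$. Such an $L$ is a subcontinuum of $A(p)$, and $A(p)$ itself is an $S(p)$--limit at $p$. By Lemma~\ref{lem:separation}(2), limits at $p$ that belong to disjoint sets are disjoint.

\begin{localclaim}
Let $L$ be an $S$--limit at $p$. Then $L$ contains an $S'$--limit at $p$ for every non-empty closed $S'\In S$. If $S$ is uncountable, then $L$ is not thin.
\end{localclaim}
\begin{proof}
Let $(p_r)_{r\geq1}$ witness that $L$ is an $S$--limit. Choose $k_r\geq r$ such that $A(q)$ lies in the $1/r$--neighborhood of $A(p_r)$ for all inputs $q$ extending $p_r|_{k_r}$. Let $q_r$ consist of $p_r|_{k_r}$ followed by constant repetition of a clopen set $Q_r\supseteq S'$. Here $Q_r$ is chosen inside the last entry of $p_r|_{k_r}$ and inside the $1/r$--neighborhood of $S'$. Any Hausdorff limit of a subsequence of $A(q_r)$ is an $S'$--limit contained in $L$.

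If $S'$ has two points, then an $S'$--limit is non-degenerate, as it contains disjoint limits for the two singletons. An uncountable $S$ contains uncountably many pairwise disjoint two-point sets. So $L$ contains uncountably many pairwise disjoint non-degenerate continua, and it is not thin by Lemma~\ref{lem:thin}.
\end{proof}

Identify $\Cantor$ with $\{0,1\}\times\Cantor\times\Cantor$ and put $N:=\{1\}\times\Cantor\times\Cantor$. For $a\in\{0,1,*\}^\IN$, let $p_a$ be the input whose entry number $s$ is
\[N\cup\bigl(\{0\}\times[\,\overline{a|_s}\,]\times\Cantor\bigr).\]
Then $S(p_a)=N\cup S_a$, where $S_a:=\{0\}\times\E(a)\times\Cantor$ is uncountable. By the claim, $A(p_a)$ contains an $S_a$--limit $L_a$ at $p_a$, and $L_a$ is not thin. By Lemma~\ref{lem:dichotomy}, there is a tripod $T_a\In A(p_a)$ with core in $L_a$.

By Baire's theorem, one class from Lemma~\ref{lem:tripod} contains $T_a$ for a set of $a$ that is dense in some cylinder $[\sigma]$. Let $v_1,v_2,v_3$ be distinct binary words of length two, and put
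\[C_j:=\{0\}\times[\overline\sigma v_j]\times\Cantor.\]
Take an $\ell$ that satisfies Lemma~\ref{lem:separation}(2) at $p_{\sigma***\dots}$ for all three sets $C_j$. Choose $a_j\in[\sigma{*}^\ell v_j]$ such that the three tripods $T_{a_j}$ lie in our class.

For $j\neq k$ we have $S_{a_j}\In C_j$ and $S(p_{a_k})\cap C_j=\emptyset$. Almost all inputs in a sequence that defines $L_{a_j}$ extend $p_{\sigma***\dots}|_\ell$ and have their solutions in $C_j$. Hence $L_{a_j}$ has distance at least $1/\ell$ from $A(p_{a_k})$. So no core of the three tripods meets another of them, contrary to Lemma~\ref{lem:tripod}.
\end{proof}

\section{Positive Measure with Two Copies}
\label{sec:two}

The goal of this section is to show that Theorem~\ref{thm:measure}, unlike the corresponding result for $\WKL$, fails for two copies. We use two sets. The first solves an instance of $\WKL$ except on a few segments, where it points to a prescribed cylinder instead. The second supplies the missing information on these segments.

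The first set is a variant of the snake construction of \cite[Section~7]{BLMP19}. We realize the inverse limit through homeomorphisms of the plane, in the spirit of Barge and Martin \cite{BM90}, and add crossbars to make it pathwise connected.

\begin{proposition}[Snake with crossbars]
\label{prop:snake}
Suppose that we are given an instance $w$ of $\LLPO_\infty$ and an enumeration, with pauses, of a non-empty finite list of {\em requests}. Each request is a pair of a binary word and a number, and $(z,\ell)$ denotes the last one. Then we can compute an instance $A$ of $\PWCC_2$, and from any point of $A$ we can compute $x,c\in\Cantor$ such that:
\begin{enumerate}
\item $c$ is correct on all questions $k<\ell$;
\item $c$ is correct on all questions, or $z\prefix x$.
\end{enumerate}
\end{proposition}
\begin{proof}
We work in a rational rectangle, which can be rescaled to $[0,1]^2$.

\step{Walks}
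Let $W_n$ be the finite set of instances of $\LLPO_\infty$ that only mention questions $k<n$. For any instance $v$, let $v_n\in W_n$ result from deleting all other letters. An {\em edge} is an interval $[j,j+1]$ with integer $j$. We construct intervals $I_n(v)$ for $v\in W_n$, each a non-empty finite union of edges, with $I_n(\varepsilon)=[0,M_n]$ and $M_0=1$. We also construct continuous maps $g_n:[0,M_{n+1}]\to[0,M_n]$. They will have the following properties.
\begin{itemize}
\item If $v\prefix v'$, then $I_n(v')\In I_n(v)$. Incomparable words have disjoint intervals.
\item $g_n$ maps every edge isometrically onto an edge, and $g_n(I_{n+1}(v))=I_n(v_n)$ for $v\in W_{n+1}$.
\end{itemize}

Given level $n$, we assign to each $v\in W_{n+1}$ a walk along the edges of $I_n(v_n)$, by downward induction on the length of $v$. The walk first traverses all of $I_n(v_n)$. Then it runs through the walks of all one-letter extensions of $v$ in $W_{n+1}$. Each of these is preceded by a connecting walk of positive length in $I_n(v_n)$. Let $g_n$ be the walk of $\varepsilon$ at unit speed, and let $I_{n+1}(v)$ be the time interval occupied by the walk of $v$. This has the required properties.

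Extend $g_n$ to $\IR$ by constants, and put $G_n:=g_0\circ\dots\circ g_{n-1}$. These maps are $1$--Lipschitz.

\step{The snake}
Put $\delta_n:=3^{-n-3}$ and $\eta_n:=\delta_{n+1}/(M_{n+1}+1)$. The maps
\[h_n(u,v):=(g_n(u)+\eta_nv,\ \eta_nu),\qquad\Phi_n:=h_0\circ\dots\circ h_{n-1}\]
are computable homeomorphisms of $\IR^2$ with computable inverses. Each $\Phi_n$ is Lipschitz with constant $\prod_k(1+\eta_k)\leq2$. Let $Q_n(t)$ be the closed square with center $(t,0)$ and radius $\delta_n$. Since $(1+\eta_n)\delta_{n+1}\leq\delta_n$ and $\eta_n(M_{n+1}+1)\leq\delta_n$, we have
\begin{equation}
\label{eq:nested}
h_n(Q_{n+1}(t))\In Q_n(g_n(t))\qquad\text{for }t\in[0,M_{n+1}].
\end{equation}

A {\em thread} is a sequence of points $t_n\in I_n(w_n)$ with $g_n(t_{n+1})=t_n$. The threads form an inverse limit of intervals, hence a continuum. By \eqref{eq:nested}, the sets $\Phi_n(Q_n(t_n))$ decrease to a point, which depends continuously on the thread. Let $X$ be the continuum formed by these points.

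Let $w^s$ be the part of $w$ enumerated by stage $s$, and put
\[O_s:=\Phi_s\Bigl(\bigcup\{Q_s(t):t\in I_s((w^s)_s)\}\Bigr).\]
These computable compact sets decrease by \eqref{eq:nested}, and they contain $X$. If $a\in\bigcap_sO_s$, then the compact sets $\{t\in I_n(w_n):a\in\Phi_n(Q_n(t))\}$ are non-empty, and $g_n$ maps the set at level $n+1$ into the set at level $n$. Hence there is a thread through them, and $a\in X$. Thus $X=\bigcap_sO_s$.

\step{The crossbars}
For $x\in\Cantor$, let $\zeta(x)$ be the point with address $x$ in the middle-thirds set on $[\frac13,\frac23]$. We serve the requests in order and at distinct stages, serving $(z,\ell)$ at a stage $n\geq\max\{|z|,\ell\}$. Each edge $e\In[0,M_n]$ contains exactly one point $t_e$ with $G_n(t_e)=\zeta(z000\dots)$. This point has distance at least $\frac13$ from the ends of $e$. The {\em crossbar} of $e$ is
\[\Gamma_e:=\Phi_n(\{t_e\}\times[-\delta_n,\delta_n]).\]
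At stage $s$, let $A_s$ be the union of $O_s$ and the crossbars $\Gamma_e$ of the most recently served request for which $e\In I_n((w^s)_n)$. New crossbars lie in $O_n$ at the stage $n$ at which they are introduced, so the $A_s$ decrease. We can therefore compute
\[A:=\bigcap_sA_s=X\cup\bigcup\{\Gamma_e:e\In I_n(w_n)\},\]
where from now on $n$ is the stage at which the last request is served.

By K\H{o}nig's Lemma, every thread lies in a sequence of edges $e_k\In I_k(w_k)$ with $g_k(e_{k+1})=e_k$. The threads in such a sequence are parametrized by $t_n\in e_n$, so they give a path in $X$. Under $\Phi_n^{-1}$, this path stays within $\delta_n$ of $(t_n,0)$. By the Intermediate Value Theorem it meets $\Gamma_{e_n}$.

For an edge $e\In I_n(w_n)$, let $X_e$ be the union of these paths with $e_n=e$. It is compact. It is non-empty because each $g_k$ maps $I_{k+1}(w_{k+1})$ onto $I_k(w_k)$. So $A$ is the union of the finitely many compact pathwise connected sets $X_e\cup\Gamma_e$. Also $A$ is connected, since every crossbar meets $X$. Hence $A$ is pathwise connected.

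\step{Decoding}
Given $a\in A$, let $u_k$ be the first coordinate of $\Phi_k^{-1}(a)$. For $b=0,1$, let $U_{k,b}$ be the union of the intervals $I_{k+1}(v)$ such that $(k,b)$ occurs in $v$. The two sets have distance at least $1$. So we can compute a bit $c(k)$ that equals $b$ whenever $u_{k+1}$ is within $\delta_{k+1}$ of $U_{k,b}$. Similarly, the two sets $\{\zeta(x'):x'(j)=b\}$ have distance $3\delta_j$. So we can compute a bit $x(j)$ that equals $b$ whenever $G_j(u_j)$ is within $\delta_j$ of the set for $b$.

If $a\in X$, then $c$ is correct on all questions. If $a\in\Gamma_e$, then \eqref{eq:nested} gives points $t_k\in I_k(w_k)$ for $k\leq n$ with $|u_k-t_k|\leq\delta_k$ and $G_k(t_k)=\zeta(z000\dots)$. Hence $c$ is correct below $n\geq\ell$, and $z\prefix x$.
\end{proof}

The second set will be a product-like grid with a moving left end. The position of this end is a weighted sum over a c.e.\ set. As with Specker's sequence, a good approximation of the sum determines an initial part of the set.

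\begin{theorem}[Two copies]
\label{thm:two}
$\WWKL\leqW\PWCC_2\times\PWCC_2$.
\end{theorem}
\begin{proof}
Let $S=\bigcap_sP_s$ with $\lambda(S)>0$ be given by decreasing clopen sets, where $P_0=\Cantor$. Call a word $\tau$ {\em alive} if $[\tau]\cap S\neq\emptyset$, and {\em heavy} if $\lambda([\tau]\cap S)\geq\frac23\lambda[\tau]$. Heavy words are alive. An alive word has an alive child, and a heavy word has a heavy child. Some word is heavy by the Lebesgue density theorem. We have to compute a sequence all of whose prefixes are alive.

List the binary words as $\tau_0,\tau_1,\dots$ by increasing length. Let $\varphi_{2m}$ be the statement ``$\tau_m$ is alive'' and $\varphi_{2m+1}$ the statement ``$\tau_m$ is heavy''. We can enumerate the false statements without repetition, at most one at each stage $s\geq1$. We say that they are {\em refuted}.

\step{The counter and its phases}
We define a non-decreasing rational {\em counter} $y_s$ with $y_0=0$ and divide the stages into {\em phases}. Each phase has a {\em candidate} $z=\tau_m$, a {\em margin} $\rho=2^{-2m-4}$, and a {\em base} $a$, which is the value of the counter at its first stage. The first phase starts at stage $0$ with candidate $\tau_0$.

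At stage $s\geq1$ we add $2^{-i}$ to the counter if $\varphi_i$ is refuted at this stage. If the counter now exceeds $a+\rho$, or if ``$z$ is heavy'' has been refuted, then we add a further $3\rho$ and start a new phase at stage $s$. Its candidate is $\tau_{m+1}$ if ``$z$ is heavy'' has been refuted, and $\tau_m$ otherwise.

Refutations contribute at most $2$ to the counter. The further additions contribute at most $6$ for phases in which $a+\rho$ is exceeded, and at most $\sum_m3\cdot2^{-2m-4}<1$ for the others. So $y_\infty:=\lim_sy_s<9$. The candidate never moves past the first heavy word, and for a fixed candidate the margin can be exceeded only finitely often. Hence there is a last phase, which starts at some stage $s^*$. Its candidate is heavy and has length at most $s^*$. Moreover,
\begin{equation}
\label{eq:phases}
a\leq y_\infty\leq a+\rho\ \text{ in the last phase},\qquad y_\infty\geq a+3\rho\ \text{ in all others.}
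\end{equation}

\step{The first set}
We form an instance $w$ of $\LLPO_\infty$ with the following questions.
\begin{itemize}
\item[(Q1)] One question for each word $\tau$. It is forced to $b$ if ``$\tau(1-b)$ is alive'' is refuted while ``$\tau b$ is alive'' is still unrefuted.
\item[(Q2)] The same with ``heavy'' in place of ``alive''.
\item[(Q3)] One question for each $i$ and each rational $r$. It is forced to ``yes'' if $y_s>r-2^{-i}$ at a stage $s$ by which $\varphi_i$ has not been refuted. It is forced to ``no'' if $\varphi_i$ is refuted before that happens.
\end{itemize}
A correct answer to (Q1) selects an alive child of an alive word, and likewise for (Q2) and heavy words.

Given $y\in[0,10]$ and $c\in\Cantor$, we {\em test} $\varphi_i$ as follows. We find a multiple $r$ of $2^{-i-2}$ with $y<r<y+2^{-i-1}$. The statement {\em passes} if $c$ answers ``yes'' to (Q3) for $i$ and $r$. Suppose that this answer is correct and that $y\geq y_\infty$. Then:
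\begin{itemize}
\item[(T1)] If $\varphi_i$ is false, it does not pass. Indeed, before its refutation we have $y_s\leq y_\infty-2^{-i}<r-2^{-i}$.
\item[(T2)] If $\varphi_i$ is true and $y\leq y_\infty+2^{-i-1}$, it passes. Indeed, $y_\infty>r-2^{-i}$.
\end{itemize}

Given also $x\in\Cantor$, we define a {\em proposal} for the next bit at each word $\tau$ of a path under construction. First test ``$\tau$ is heavy''. If this test or an earlier heaviness test on the path has been passed, propose the answer of $c$ to (Q2) for $\tau$. Otherwise, test ``$\tau b$ is alive'' for $b=x(|\tau|)$. Propose $b$ if it passes, and the answer of $c$ to (Q1) for $\tau$ if it does not.

There is a computable bound $\ell(s)$ such that only questions below $\ell(s)$ can be consulted at words of length at most $s$. Whenever a phase with candidate $z$ starts at stage $s$, we issue the request $(z,\ell(s))$. Proposition~\ref{prop:snake} now provides the first set $A$.

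\step{The second set}
A {\em code} describes a function $\theta$ from words to $\{0,1,*\}$ and, for every word $\tau$, a measure $\nu_\tau\leq\lambda$ on $[\tau]$ of total mass $\frac23\lambda[\tau]$. We fix a computable surjection from $\Cantor$ onto these data. The even bits describe $\theta$, with two bits for each word. The odd bits describe reals that select the values $\nu_\tau[\sigma0]$, one after another, from the intervals permitted by the earlier values and by $0\leq\nu_\tau\leq\lambda$. A code is {\em valid} if
\begin{itemize}
\item $\theta(\tau)=b$ whenever (Q1) for $\tau$ is forced to $b$, and
\item $\nu_\tau$ is concentrated on $P_s$ whenever $\lambda([\tau]\cap P_s)\geq\frac23\lambda[\tau]$.
\end{itemize}
Valid codes exist. For a valid code and heavy $\tau$, the measure $\nu_\tau$ is concentrated on $S$.

We can compute decreasing clopen sets $C_s$ whose intersection is the set of valid codes. We arrange that $C_s$ restricts the even and the odd bits separately, and that it restricts $\theta$ only by the answers to (Q1) forced by stage $s$. Choose increasing numbers $d_s$ such that $C_s$ is a union of cylinders of length $d_s$. For an interval $I$, put
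\[I[s]:=\bigcup\{I_\sigma:|\sigma|=d_s,\ [\sigma]\In C_s\},\qquad I[\infty]:=\bigcap_sI[s].\]
Reading a point of $I[\infty]$ in $I$ gives a valid code.

Each phase has a horizontal interval $U:=[a+\rho,a+2\rho]$ and a vertical interval $V$, which is $[0,1]$ in the first phase. At stage $s$ we put
\[B_s:=([y_s,10]\times V[s])\cup(U[s]\times V).\]
When a new phase starts at stage $s$, we replace $V$ by an interval $V_\sigma$ with $|\sigma|\geq d_{s-1}$ and $[\sigma]\In C_{s-1}$. We choose $\sigma$ so that it fixes $\theta(\tau)$ for all $|\tau|<s$. The value is the answer to (Q1) if one was forced by stage $s-1$, and $*$ otherwise. Then $B_s\In[y_s,10]\times V_\sigma\In B_{s-1}$. So the $B_s$ decrease, and we can compute
\[B:=\bigcap_sB_s=([y_\infty,10]\times V[\infty])\cup(U[\infty]\times V),\]
where $U,V$ belong to the last phase. By \eqref{eq:phases}, each horizontal segment of $B$ meets each vertical one. Hence $B$ is pathwise connected. Up to rescaling, it is our second set.

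\step{Computing a path}
Let $x,c$ be obtained from a point of $A$, and let $(y,v)\in B$, so that $y\geq y_\infty$. We extend a word $\tau$, starting from $\varepsilon$. The bit appended to a word of length $j$ is determined by the phase that is current at stage $j$.

When a phase takes over, at the word $\tau^\circ$, we verify one of the inequalities $y>a+2\rho$ and $y<a+3\rho$. Accordingly, we call the phase {\em far} or {\em near}. We read $v$ in $V$ to obtain $\theta$ and $(\nu_\tau)$, and we read $y$ in $U$ to obtain measures $(\nu'_\tau)$. During this phase we apply one of three rules.
\begin{itemize}
\item[(R1)] If the phase is far, append $\theta(\tau)$, or the proposal if $\theta(\tau)=*$.
\item[(R2)] If it is near and a heaviness test has been passed at or before $\tau^\circ$, move to a child $\tau b$ with $(\nu_{\tau^\circ}+\nu'_{\tau^\circ}-\lambda)[\tau b]>0$.
\item[(R3)] Otherwise, append the proposal.
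\end{itemize}
Rule (R2) can always be carried out, since the signed measure in question has the value $\frac13\lambda[\tau^\circ]>0$ on $[\tau^\circ]$ and is additive.

We check that all words produced are alive. By (T1), as long as we follow proposals that are based on correct answers, all words are alive, and they are heavy once a heaviness test has been passed. All answers consulted at words of length at most $s^*$ are correct by Proposition~\ref{prop:snake}(1).

Every phase before the last is far by \eqref{eq:phases}. In such a phase, $v$ lies in the interval $V_\sigma$ chosen at its end. So $\theta(\tau)$ is either $*$ or a forced answer to (Q1). In the latter case it selects the only alive child of $\tau$ and hence agrees with the proposal. By induction, the path follows the proposals up to the word $\tau^\circ$ of length $s^*$, and this word is alive. There are three cases for the last phase.

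If (R1) applies, then $y\notin U$, so $v\in V[\infty]$ and $\theta$ comes from a valid code. Whenever an alive word has only one alive child, $\theta$ selects that child. So the path stays alive.

If (R2) applies, then $\tau^\circ$ is heavy. Since $v\in V[\infty]$ or $y\in U[\infty]$, one of $\nu_{\tau^\circ}$ and $\nu'_{\tau^\circ}$ is concentrated on $S$. Both are bounded by $\lambda$, so both are positive on every cylinder chosen by (R2). So the path stays alive.

If (R3) applies, let $z=\tau_m$ be the last candidate. By \eqref{eq:phases} we have $y<y_\infty+3\rho\leq y_\infty+2^{-i-1}$ for all $i\leq2m+1$. Suppose that $z\prefix x$. By (T2), the path would follow $z$ until a heaviness test is passed, and this would happen at $z$ at the latest. As $|z|\leq s^*$, rule (R2) would apply instead. Hence $z\not\prefix x$, and $c$ is correct on all questions by Proposition~\ref{prop:snake}(2). So the proposals stay alive forever.
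\end{proof}

Theorems~\ref{thm:measure} and~\ref{thm:two} prove part (2) of Theorem~\ref{thm:main-copies}.

\section{Contractible Sets in Dimension Three}
\label{sec:three}

The three-dimensional sets in \cite[Proposition~6.1]{BLMP19} contain loops in general. In this section we show that loops are unnecessary. A point of our space describes a partly executed schedule for answering the questions of $\LLPO_\infty$ one after another. The contraction runs the schedule backwards.

We use two classical results from dimension theory \cite[Chapters~V and~VI]{HW41}. A compact metric space that admits a continuous map to $[0,1]$ with totally disconnected fibers has dimension at most one. For a compact metric space $D$ of dimension at most one, the embeddings are dense among the continuous maps $D\to\IR^3$. For general effective versions of the embedding theorem, see \cite{Kih18}.

\begin{theorem}[Contractible choice]
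\label{thm:contractible}
$\CTC_d\equivSW\WKL$ for all $d\geq3$. This remains true if only contractible continua of dimension at most one are admitted.
\end{theorem}
\begin{proof}
It suffices to reduce $\LLPO_\infty$ to the restricted problem in dimension three.

\step{The space of schedules}
Let $\Omega$ be the set of pairs $\omega=(\prec,b)$, where $\prec$ is a strict linear order on $\IN$ and $b\in\Cantor$. It is a co-c.e.\ closed subset of a Cantor space. Put $\ell_k:=2\cdot3^{-k-1}$, so that $\sum_k\ell_k=1$. For $\omega\in\Omega$ and $t\in[0,1]$ let
\[\alpha_k:=\sum_{j\prec k}\ell_j,\qquad\beta_k:=\min\{\ell_k,\max\{0,t-\alpha_k\}\}.\]
We think of $\alpha_k$ as the starting time of question $k$ and of $\beta_k$ as the time spent on it so far. Define a computable map into $Q:=[-1,1]^\IN$ by
\[F(\omega,t):=\bigl(t,\ (-1)^{b(0)}\beta_0,\ \alpha_0\beta_0,\ (-1)^{b(1)}\beta_1,\ \alpha_1\beta_1,\ \dots\bigr).\]
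Its image $D$ is co-c.e.\ closed in $Q$.

All $\alpha_k$ lie in the middle-thirds set. Hence, for fixed $t$, every coordinate of $F(\omega,t)$ ranges over a null set. So the first coordinate has totally disconnected fibers on $D$, and $\dim D\leq1$.

\step{A computable embedding}
For $r\geq1$, let $\mathcal U_r$ be the set of continuous $h:Q\to\IR^3$ such that $h(x)\neq h(y)$ for all $x,y\in D$ at distance at least $1/r$. By compactness, these sets are uniformly c.e.\ open in the computable Banach space $\mathcal C(Q,\IR^3)$. They are dense by the embedding theorem and Tietze's theorem. The computable Baire category theorem \cite{Bra01} gives a computable $h\in\bigcap_r\mathcal U_r$, and we can rescale it to take values in $[0,1]^3$. Then $h|_D$ is injective, and its inverse is computable by compactness.

\step{The reduction}
Let $w=(k_1,b_1)(k_2,b_2)\dots$ be a finite or infinite instance. Let $\Omega(w)$ consist of all $\omega\in\Omega$ in which $k_1\prec k_2\prec\dots$ is an initial segment and $b(k_i)=b_i$ for all $i$. This set is non-empty. Put
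\[t_w:=\sum_i\ell_{k_i},\qquad D(w):=F(\Omega(w)\times[t_w,1]).\]
From $w$ we can enumerate the complement of $\Omega(w)\times[t_w,1]$. By compactness, we can therefore compute the closed set $h(D(w))$.

For $\omega\in\Omega(w)$ we have $\alpha_{k_i}=\sum_{j<i}\ell_{k_j}$, and $\alpha_k\geq t_w$ for all other $k$. It follows that $F(\omega,t_w)$ does not depend on $\omega\in\Omega(w)$. It also follows that the signed coordinate of question $k_i$ equals $(-1)^{b_i}\ell_{k_i}$ on all of $D(w)$. Given a point of $h(D(w))$, we compute its preimage in $D$. We answer question $k$ with $0$ if its signed coordinate is verified to exceed $-\ell_k$, and with $1$ if it is verified to be less than $\ell_k$, whichever happens first. This solves $w$.

It remains to contract $D(w)$. For $r\in[t_w,1]$ consider
\[F(\omega,t)\mapsto F(\omega,\min\{t,r\}).\]
This is well defined. Indeed, $F(\omega,t)$ determines $t$, and it determines $\alpha_k$ and $b(k)$ whenever $\beta_k>0$. If $\beta_k=0$, then $\beta_k$ also vanishes at all earlier times. The map is jointly continuous in the point and in $r$, because continuous surjections between compact metric spaces are quotient maps. It is the identity for $r=1$ and constant for $r=t_w$.
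\end{proof}

Together with Corollary~\ref{cor:hierarchy}, this proves Theorem~\ref{thm:main-dimension}. By \cite[Theorem~4.11]{BLMP19}, every non-empty connected closed set can be computably converted into a self-map of the cube that has it as its set of fixed points. Conversely, the set of fixed points can be computed from the map. This gives the following refinement of the classification of Brouwer's theorem.

\begin{corollary}[Brouwer Fixed Point Theorem]
The Brouwer Fixed Point Theorem on $[0,1]^d$, restricted to maps whose set of fixed points is pathwise connected, is Weihrauch equivalent to $\WKL$ if and only if $d\geq3$. The same holds with ``contractible'' in place of ``pathwise connected''.
\end{corollary}

\section{Conclusions}

Connected choice becomes equivalent to $\WKL$ in dimension two, whereas pathwise connected and contractible choice do so exactly from dimension three on. In the plane, the number of parallel applications of pathwise connected choice that is needed is $\lceil m/2\rceil$ for $m$ intervals and two for $\WWKL$, and no finite number suffices for $\WKL$.

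We have not determined the corresponding number for convex sets. Theorem~\ref{thm:intervals} shows that $\XC_m\leqW\PWCC_2^n$ requires $m\leq2n$, but the converse does not follow from our constructions. We also do not know whether contractibility makes a difference in the plane.

\begin{question}
Does $\XC_{2n}\leqW\PWCC_2^n$ hold for $n\geq2$? Is $\CTC_2\lW\PWCC_2$?
\end{question}

\end{document}
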